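\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,fullpage}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ddiv}{\mathrm{div}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title{Sharp Area Bounds for Free Boundary Minimal Submanifolds in Nonpositive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a compact convex domain in a Cartan-Hadamard manifold whose boundary has principal curvatures at most $1/R$ and is touched from inside at every point by a ball of radius $R$. We prove that every free boundary minimal submanifold $\Sigma^k\subset M$ has at least the area of a euclidean $k$-ball of radius $R$, with equality only for a flat, totally geodesic ball. No symmetry is assumed, and the dimension and codimension are arbitrary. The proof rests on a monotonicity formula which also gives a sharp comparison for the whole Steklov spectrum of $\Sigma$.
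\end{abstract}

\section{Introduction}
\label{S:intro}

Let $M$ be a Riemannian manifold with boundary. A compact immersed submanifold $\Sigma^k\subset M$ is a \emph{free boundary minimal submanifold} if its mean curvature vanishes, it meets $\partial M$ exactly along $\partial\Sigma$, and its outward conormal is the outward unit normal $\nu$ of $\partial M$. Areas are computed on the domain of the immersion.

The case of a euclidean ball has been studied most. There Nitsche \cite{Nitsche} classified the disks in $B^3$, and Parise-Zhu \cite{PZ} recently classified the embedded annuli.

A basic question in any ambient space is how small $\Sigma$ can be. In a euclidean ball the equatorial ball has least area, by Fraser-Schoen \cite{FS} for $k=2$ and by Brendle \cite{Brendle:area} for all $k$. Freidin-McGrath proved the corresponding statement in spherical caps for $k=2,4,6$, and for $k=2$ in small balls of positively curved warped products \cite{FM1,FM2}. Zhu \cite{Zhu} treated embedded hypersurfaces in space form balls by min-max methods. All of these results use the rotational symmetry of the ambient space. Moreover, the vector fields of \cite{FM1,FM2} require positive curvature; see \cite{NZ} for a discussion of the difficulties in negative curvature.

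The purpose of this article is to replace symmetry by curvature inequalities. Let $N^n$ be a Cartan-Hadamard manifold, that is, a complete simply connected manifold with nonpositive sectional curvature. Let $M\subset N$ be a compact convex domain with smooth boundary, so that $\II(v,v):=\langle\nabla_v\nu,v\rangle\geq 0$. We assume for some $R>0$ that
\begin{enumerate}
\item[(C1)] the principal curvatures of $\partial M$ are at most $1/R$;
\item[(C2)] for each $x\in\partial M$, the ball of radius $R$ about $\exp_x(-R\nu)$ is contained in $M$.
\end{enumerate}
We write $B^k_R$ for the euclidean $k$-ball of radius $R$.

\begin{theorem}
\label{Tmain}
Suppose $M$ satisfies (C1) and (C2), and let $\Sigma^k\subset M$ be a free boundary minimal submanifold with $k\geq 2$. Then
\[
|\Sigma|\geq |B^k_R| \qquad\text{and}\qquad |\partial\Sigma|\geq|\partial B^k_R| .
\]
Equality holds in either inequality if and only if $\Sigma$ is totally geodesic and isometric to $B^k_R$.
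\end{theorem}

Brendle's theorem is the case where $M$ is a euclidean ball. For any convex domain in $\R^n$, (C2) follows from (C1) by Blaschke's rolling theorem. If the sectional curvature of $N$ lies in $[-a^2,0]$, then a geodesic ball of radius $\varrho$ satisfies both conditions with $R=\tanh(a\varrho)/a$.

Theorem \ref{Tmain} is what the sharp isoperimetric inequality for minimal submanifolds of $N$ would predict, in view of Lemma \ref{Lvol} below. That inequality is known in $\R^n$ in codimension at most two by Brendle \cite{Brendle:iso}, and at most four by Han-Xu (see \cite[Section 1]{CM}). In codimension zero it is the recently established Cartan-Hadamard conjecture \cite{OAI}. To our knowledge it is open for general $N$, and we do not prove it. Nor do we obtain a sharp comparison with nonflat models, except for surfaces under a positive curvature bound (Remark \ref{Rsphere}).

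For $k\geq3$ the area bound is the limiting case of a spectral comparison. Let $0=\sigma_0\leq\sigma_1\leq\cdots$ be the Steklov eigenvalues of $\Sigma$. The following is a free boundary counterpart of the heat trace estimate of Cheng-Li-Yau \cite{CLY} for minimal submanifolds of spheres. It appears to be new even when $M$ is a euclidean ball.

\begin{theorem}
\label{Tsteklov}
In the setting of Theorem \ref{Tmain}, suppose $R=1$ and $k\geq3$, and put $\alpha=(k-2)/2$. Then for every $t>0$,
\[
\sum_{j\geq0}\frac{\alpha\, e^{-t\sigma_j}}{\sigma_j+\alpha}\;\leq\;\frac{|\partial\Sigma|}{|\Sph^{k-1}|}\,(1-e^{-t})^{2-k},
\]
and equality holds for the flat unit ball. In particular, $\#\{j:\sigma_j\leq\sigma\}\leq C_k|\partial\Sigma|(1+\sigma)^{k-1}$ for all $\sigma\geq0$, where $C_k$ depends only on $k$.
\end{theorem}

Our starting point is the vector field of \cite{Brendle:area}. It can be viewed as a superposition of radial fields whose poles lie on the outward normal ray from a point $y\in\partial\Sigma$, and this is the form used in \cite{FM2}. Its tangency to the boundary depends on an exact cancellation, which is lost in variable curvature. We replace the cancellation by a monotonicity formula. If $R=1$ and $D_T$ is the distance to a pole at height $T-1$ above $y$, we show that
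\[
T\longmapsto\int_{\partial\Sigma}(T/D_T)^{k-2}
\]
is nondecreasing. It is at least $|\Sph^{k-1}|$ at $T=1$ and tends to $|\partial\Sigma|$.

The main difficulty is that the poles cannot be placed in $N$. The formula needs a lower bound for the Hessian of $D_T^2$ and an upper bound for its normal derivative along $\partial M$. Nonpositive curvature gives the first, but works against the second. We therefore discard $N\setminus M$ and attach in its place the euclidean cone over $\partial M$. Attaching collars to convex boundaries is a standard device. What matters here is that (C1) makes this particular extension nonpositively curved, while the cone is flat in the radial directions, so that both bounds hold with their euclidean constants. When $k=2$ only the pole at $y$ is needed, and the argument is close to those of \cite{Brendle:area,FM1,Volkmann}.

Section \ref{S:proof} contains the proof of Theorem \ref{Tmain}, and Section \ref{S:steklov} the proof of Theorem \ref{Tsteklov}.

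\section{Proof of Theorem \ref{Tmain}}
\label{S:proof}

\subsection*{Distance functions}
After rescaling we take $R=1$. Let $g$ and $\nabla$ be the metric and connection of $N$. Let $\nabla^\Sigma$, $\ddiv_\Sigma$ and $\Delta_\Sigma$ be the gradient, divergence and Laplacian on $\Sigma$, and put $\nabla^\perp=\nabla-\nabla^\Sigma$ on functions. Geodesics have unit speed.

Given $y\in\partial M$, we write $r=d(\cdot,y)$ and $Z=r\nabla r$. The Hessian comparison theorem gives
\begin{equation}
\label{Ehess}
\nabla Z=\tfrac12\nabla^2r^2\geq g .
\end{equation}
In particular $N$ has no closed minimal submanifolds, so each component of $\Sigma$ has nonempty boundary.

\begin{definition}
\label{Df}
Let $\delta$ be the distance to $\partial M$, and define functions on $M$ by $\rho=\max(1-\delta,0)$ and $f=\rho^2/2$.
\end{definition}

\begin{lemma}
\label{Lf}
\begin{enumerate}[label=\emph{(\roman*).}]
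\item On $\{\delta<1\}$, $\delta$ is smooth and $-\nabla^2\delta\leq(1-\delta)^{-1}(g-d\delta\otimes d\delta)$.
\item For each geodesic $\gamma(s)$ in $M$, the function $f\circ\gamma$ is $C^1$ and $f\circ\gamma-s^2/2$ is concave.
\item $\partial_\nu r^2\leq r^2$ on $\partial M$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (C2), each inward normal geodesic realizes the distance to $\partial M$ up to length $1$. Hence $\{\delta<1\}$ misses the cut locus of $\partial M$, and $\delta$ is smooth there. Along such a geodesic, the shape operator $S=-\nabla^2\delta$ of the level sets satisfies $S'=S^2+\mathcal R$, where the curvature operator $\mathcal R$ is nonpositive. Since $S(0)\leq1$ by (C1), Riccati comparison \cite{EH} gives (i).

By (i), $\nabla^2f\leq g$ on $\{\delta<1\}$. Since $|\nabla f|=1-\delta$ there and $f$ vanishes elsewhere, $f\circ\gamma$ is $C^1$ and its derivative is zero wherever $\delta\geq1$. Thus $(f\circ\gamma)'-s$ is nonincreasing, which is (ii).

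On $\partial M$ we have $f=1/2$ and $\nabla f=\nu$. Applying (ii) to the geodesic from $y$ to $x\in\partial M$ gives $f(y)\leq f(x)-r\,\partial_\nu r+r^2/2$, which is (iii).
\end{proof}

\begin{lemma}
\label{Lvol}
$|\partial\Sigma|\leq k|\Sigma|$.
\end{lemma}
\begin{proof}
For small $\epsilon>0$, let $W=-\max(1-\epsilon-\delta,0)\nabla\delta$. This field is Lipschitz and equals $(1-\epsilon)\nu$ on $\partial M$. Where $\delta<1-\epsilon$, Lemma \ref{Lf}.(i) gives
\[
\ddiv_\Sigma W\leq|\nabla^\Sigma\delta|^2+\big(k-|\nabla^\Sigma\delta|^2\big)=k,
\]
and $\ddiv_\Sigma W=0$ almost everywhere on the rest of $\Sigma$. Apply the divergence theorem and let $\epsilon\searrow0$.
\end{proof}

\begin{lemma}
\label{Lpole}
Suppose $y$ is the image of exactly $m\geq1$ points of $\partial\Sigma$. Then
\[
\int_{\partial\Sigma}r^{2-k}\geq m|\Sph^{k-1}| .
\]
If equality holds, then $\nabla^\perp r=0$ and $\ddiv_\Sigma Z=k$ on $\Sigma$, and $\partial_\nu r^2=r^2$ on $\partial\Sigma$.
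\end{lemma}
\begin{proof}
By \eqref{Ehess},
\begin{equation}
\label{Ediv}
\ddiv_\Sigma(r^{-k}Z)=r^{-k}\left(\ddiv_\Sigma Z-k+k|\nabla^\perp r|^2\right)\geq0 .
\end{equation}
Integrate over $\Sigma\cap\{r>\epsilon\}$. The set $\Sigma\cap\{r=\epsilon\}$ consists of $m$ approximate hemispheres, and the flux through each tends to $-|\Sph^{k-1}|/2$ as $\epsilon\searrow0$. Therefore
\[
\int_{\partial\Sigma}r^{2-k}-m|\Sph^{k-1}|=2\int_\Sigma\ddiv_\Sigma(r^{-k}Z)+\int_{\partial\Sigma}r^{-k}\left(r^2-\partial_\nu r^2\right).
\]
Both integrands on the right are nonnegative, by \eqref{Ediv} and Lemma \ref{Lf}.(iii).
\end{proof}

\subsection*{The monotonicity formula}
The next definition lists the properties we need of the distance to an exterior pole. For the euclidean unit ball they are satisfied by $D_T(x)=|x-Ty|$, with equality in (iii) and (iv).

\begin{definition}
\label{Dfam}
An \emph{exterior family} at $y\in\partial M$ is a family of functions $D_T$ on $M$, indexed by $T\geq1$, with the following properties.
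\begin{enumerate}[label=\emph{(\roman*).}]
\item $D_T(x)$ is $1$-Lipschitz in each of $x$ and $T$, $D_1=r$, and $D_T\geq D_T(y)=T-1$.
\item $D_T^2\circ\gamma-s^2$ is convex for each geodesic $\gamma(s)$ in $M$.
\item $\partial_\nu D_T^2\leq D_T^2+1-T^2$ on $\partial M$.
\item At each point of $\partial M$, $T\partial_TD_T^2\leq D_T^2+T^2-1$ for almost every $T$.
\end{enumerate}
Here $\partial_\nu$ is the one-sided derivative along the normal geodesic, taken from inside $M$; it exists by (i) and (ii).
\end{definition}

Given an exterior family and $k\geq3$, set $\alpha=(k-2)/2$ and, for $T>1$,
\[
F_T=(T/D_T)^{k-2}.
\]

\begin{lemma}
\label{LF}
\begin{enumerate}[label=\emph{(\roman*).}]
\item At each point of $\partial M$, $T\partial_TF_T+\partial_\nu F_T\geq0$ for almost every $T>1$.
\item If $T>1$ and $u\in C^\infty(\Sigma)$ is nonnegative and harmonic, then $\int_{\partial\Sigma}F_T\,\partial_\nu u\geq\int_{\partial\Sigma}u\,\partial_\nu F_T$.
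\end{enumerate}
\end{lemma}
\begin{proof}
Put $q=D_T^2$, so that $F_T=T^{2\alpha}q^{-\alpha}$. Adding \ref{Dfam}.(iii) and \ref{Dfam}.(iv) gives $T\partial_Tq+\partial_\nu q\leq2q$, and (i) follows.

For (ii), we first show that $F_T$ is superharmonic on $\Sigma$. Let $x$ be an interior point of $\Sigma$. Since $q$ is convex, it has a subgradient $\xi\in T_xN$, and $|\xi|^2\leq4q(x)$ because $D_T$ is $1$-Lipschitz. By \ref{Dfam}.(ii), the smooth function
\[
\tilde q(\exp_xv)=q(x)+\langle\xi,v\rangle+|v|^2
\]
lies below $q$ near $x$. At $x$ we have $\nabla^2\tilde q=2g$, so $\Delta_\Sigma\tilde q=2k$ by minimality. Hence at $x$
\[
\Delta_\Sigma\tilde q^{-\alpha}=-\alpha q^{-\alpha-1}\Big(2k-\frac k2\,\frac{|\nabla^\Sigma\tilde q|^2}{q}\Big)\leq0 .
\]
Thus the Lipschitz function $F_T$ is superharmonic in the sense of barriers, and therefore in the sense of distributions.

Let $s$ be the intrinsic distance to $\partial\Sigma$, and test with $u\min(s/\epsilon,1)$. In Fermi coordinates $(s,x)$ on $\Sigma$ this gives
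\[
\int_\Sigma\langle\nabla^\Sigma F_T,\nabla^\Sigma u\rangle\geq\int_{\partial\Sigma}u(x)\,\frac{F_T(0,x)-F_T(\epsilon,x)}{\epsilon}\,dx-O(\epsilon).
\]
By the free boundary condition, the point $(\epsilon,x)$ lies within $O(\epsilon^2)$ of $\exp_x(-\epsilon\nu)$. The difference quotients are therefore bounded and converge pointwise to $\partial_\nu F_T$. Since $u$ is harmonic, the left side equals $\int_{\partial\Sigma}F_T\,\partial_\nu u$, and (ii) follows by dominated convergence.
\end{proof}

We can now reduce Theorem \ref{Tmain} to the existence of exterior families.

\begin{prop}
\label{Pproof}
Suppose that $k=2$, or that there is an exterior family at every $y\in\partial M$. Then Theorem \ref{Tmain} holds.
\end{prop}
\begin{proof}
Fix $y\in\partial\Sigma$. We claim that
\begin{equation}
\label{Echain}
|\Sph^{k-1}|\leq\int_{\partial\Sigma}r^{2-k}\leq|\partial\Sigma|\leq k|\Sigma| .
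\end{equation}
The outer inequalities are Lemmas \ref{Lpole} and \ref{Lvol}, and the middle one is trivial for $k=2$. For $k\geq3$, the function $I(T)=\int_{\partial\Sigma}F_T$ is locally Lipschitz on $(1,\infty)$. Lemma \ref{LF} with $u=1$ gives, for almost every $T$,
\[
TI'(T)\geq-\int_{\partial\Sigma}\partial_\nu F_T\geq0 .
\]
Fatou's lemma gives $\int_{\partial\Sigma}r^{2-k}\leq\lim_{T\searrow1}I(T)$. By \ref{Dfam}.(i), $T-1\leq D_T\leq T-1+r$, so $I(T)\to|\partial\Sigma|$ as $T\to\infty$. This proves \eqref{Echain}, and with it both inequalities of the theorem.

Suppose equality holds in one of them. Then for every $y\in\partial\Sigma$ we have $m=1$ and equality in Lemma \ref{Lpole}. In particular $Z$ is tangent to $\Sigma$. Since $\nabla Z-g$ is nonnegative and has trace zero on $T\Sigma$, we get $\nabla_vZ=v$ for all $v\in T\Sigma$. The normal part of this identity is
\begin{equation}
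\label{EA}
A(v,Z)=0,
\end{equation}
where $A$ is the second fundamental form of $\Sigma$. The tangential part says that the flow $\phi_t$ of $-Z$ on $\Sigma$ scales lengths by $e^{-t}$.

The flow is defined for all $t\geq0$, because $\langle Z,\nu\rangle=r^2/2>0$ on $\partial\Sigma\setminus\{y\}$. It contracts $\Sigma$ to $y$, and $\exp_y^{-1}=e^t\exp_y^{-1}\circ\,\phi_t$ on $\Sigma$. Since $\Sigma$ is embedded near $y$, letting $t\to\infty$ shows that $\exp_y^{-1}$ maps $\Sigma$ isometrically onto a compact connected domain $E\subset T_y\Sigma\cong\R^k$.

Now let $y'$ be any point of $\partial E$. The restriction of $d(\cdot,y')^2$ to $E$ has Hessian $2g$ and vanishes to first order at $y'$, so it equals $|x-y'|^2$. The corresponding fields $Z=x-y'$ span $\R^k$ at each point $x$, and so $A=0$ by \eqref{EA}. Finally,
\[
2\langle x-y',\nu(x)\rangle=|x-y'|^2\qquad\text{for all }x,y'\in\partial E .
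\]
This places $\partial E$ on the unit sphere about $x-\nu(x)$, so $E$ is a unit ball. The converse is clear.
\end{proof}

\subsection*{Attaching a cone}
It remains to construct exterior families. We use the following theorem of Kosovski\u{\i} \cite{Kos}, in which second fundamental forms are signed so that a convex boundary is nonnegative.

\begin{theorem}[Kosovski\u{\i}]
\label{TKos}
Let $M_0$ and $M_1$ be Riemannian manifolds with sectional curvature at most $\kappa$, glued along an isometry of their boundaries, and let $L_0$ and $L_1$ be the second fundamental forms of the common boundary $\Gamma$. Suppose that $L_0+L_1\leq0$, and that $\Gamma$ has sectional curvature at most $\kappa$ on every $2$-plane on which both $L_0$ and $L_1$ are negative definite. Then the glued space locally has curvature at most $\kappa$ in the sense of Alexandrov.
\end{theorem}

\begin{definition}
\label{DX}
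Let $C=[1,\infty)\times\partial M$ with the metric $d\rho^2+\rho^2g_{\partial M}$, and let $X$ be the length space obtained by gluing $C$ to $M$ along $\{1\}\times\partial M$. Extend $\rho$ to $X$ by the first coordinate on $C$, and put $f=\rho^2/2$. For $x\in\partial M$, define
\[
x_t=\exp_x((t-1)\nu)\in M\quad(0<t\leq1),\qquad x_t=(t,x)\in C\quad(t\geq1).
\]
\end{definition}

The function $\rho$ is $1$-Lipschitz on $X$ and $\rho(x_t)=t$, so $t\mapsto x_t$ is a minimizing geodesic. Near $\partial M$ we use $(t,x)$ as coordinates on $X$. In these coordinates $f$ is smooth and the metric tensor is continuous.

\begin{lemma}
\label{LX}
$X$ is a CAT(0) space. The subset $M$ is convex in $X$, and the distances of $X$ and $N$ agree on $M$.
\end{lemma}
\begin{proof}
Since $0\leq\II\leq g$ and $N$ has nonpositive curvature, the Gauss equation shows that $\partial M$ has sectional curvature $K_{\partial M}\leq1$. Every sectional curvature of $C$ has the form $\lambda(K_{\partial M}-1)/\rho^2$ with $\lambda\in[0,1]$, and so is nonpositive.

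The boundary of $C$ has second fundamental form $-g$, and $\II-g\leq0$ by (C1). The last hypothesis of Theorem \ref{TKos} is vacuous because $\II\geq0$. Hence $X$ locally has nonpositive curvature. It is complete and deformation retracts to the contractible set $M$, so it is CAT(0) by the Cartan-Hadamard theorem \cite[Theorem II.4.1]{BH}.

The retraction $X\to M$ given by $(t,x)\mapsto x$ on $C$ does not increase lengths. Since geodesics of $X$ are unique, a geodesic with endpoints in $M$ stays in $M$. As $M$ is convex in $N$, this is the geodesic of $N$.
\end{proof}

The next lemma is the reason for using the cone. It is an upper bound for a Hessian, which nonpositive curvature alone does not provide.

\begin{lemma}
\label{Lconc}
For each geodesic $\gamma(s)$ in $X$, the function $f\circ\gamma$ is $C^1$ and $f\circ\gamma-s^2/2$ is concave.
\end{lemma}
\begin{proof}
By Lemma \ref{LX}, $\gamma^{-1}(M)$ is a closed interval, possibly a point or empty. On it the assertion is Lemma \ref{Lf}.(ii). The rest of $\gamma$ consists of at most two geodesic arcs in the interior of $C$. There $\nabla^2f$ equals the metric, so $(f\circ\gamma)''=1$.

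Each of these arcs is smooth up to its endpoints. At a point where two of them meet, the two velocities agree: the metric is continuous in the coordinates $(t,x)$, so a curve with a corner could be shortened by cutting the corner. Since $f$ is smooth in these coordinates, $(f\circ\gamma)'$ is continuous at such points, and the lemma follows.
\end{proof}

\begin{lemma}
\label{Lcos}
For $a\in X$ and $x\in\partial M$, the function $\ell(t)=d(a,x_t)$ satisfies
\[
t\,(\ell^2)'\leq\ell^2+t^2-2f(a)
\]
for almost every $t>1$. The same inequality holds for the right derivative at $t=1$.
\end{lemma}
\begin{proof}
Let $t>1$ be a point where $\ell$ is positive and differentiable, and let $\gamma:[0,\ell(t)]\to X$ be the geodesic from $a$ to $x_t$. The metric is smooth near $x_t$, so the first variation formula gives $\ell'(t)=\langle\gamma'(\ell),\partial_\rho\rangle$. Hence $(f\circ\gamma)'(\ell)=t\ell'$. By Lemma \ref{Lconc},
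\[
f(a)\leq f(x_t)-\ell\,(f\circ\gamma)'(\ell)+\frac{\ell^2}2=\frac{t^2}2-t\ell\ell'+\frac{\ell^2}2,
\]
which is the first assertion. Since $X$ is CAT(0), $\ell^2$ is convex, and the second assertion follows by letting $t\searrow1$.
\end{proof}

\begin{lemma}
\label{Lfam}
For each $y\in\partial M$, the functions $D_T=d(\cdot,y_T)|_M$ form an exterior family.
\end{lemma}
\begin{proof}
Property (i) holds by Lemma \ref{LX}, because $T\mapsto y_T$ is a geodesic and $\rho$ is $1$-Lipschitz with $\rho\leq1$ on $M$. Property (ii) is the CAT(0) inequality.

Let $x\in\partial M$. The function $t\mapsto d(y_T,x_t)^2$ is convex, so its left derivative at $t=1$, which is $\partial_\nu D_T^2(x)$, is at most its right derivative. Lemma \ref{Lcos} with $a=y_T$, for which $2f(a)=T^2$, then gives (iii). Property (iv) is Lemma \ref{Lcos} applied to the ray $T\mapsto y_T$ and the point $a=x$, for which $2f(a)=1$.
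\end{proof}

Proposition \ref{Pproof} and Lemma \ref{Lfam} together prove Theorem \ref{Tmain}.

\begin{remark}
\label{Rmult}
The proof shows that $|\Sigma|\geq m|B^k_R|$ if some point of $\partial M$ is covered $m$ times by $\partial\Sigma$. In particular, $\partial\Sigma$ is embedded whenever $|\Sigma|<2|B^k_R|$.
\end{remark}

\begin{remark}
\label{Rsphere}
For $k=2$ the cone is not used, and the vector fields of \cite{FM1} give a comparison with spherical caps. Let $M$ be a compact smooth domain in a manifold with sectional curvature at most $1$. Suppose any two points of $M$ lie outside each other's cut locus and are joined in $M$ by a minimizing geodesic of length less than $\pi$. Suppose also that $0<R<\pi/2$, that $\II\leq(\cot R)\,g$, and that (C2) holds. Then every free boundary minimal surface $\Sigma\subset M$ with nonempty boundary satisfies
\[
|\Sigma|\geq2\pi(1-\cos R).
\]

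Indeed, put $\rho=\max(R-\delta,0)$. Riccati comparison gives $-\nabla^2\delta\leq\cot\rho\,(g-d\delta\otimes d\delta)$ where $\rho>0$. The field $-\max(\tan(\rho/2)-\epsilon,0)\nabla\delta$ therefore has divergence at most $1$ on $\Sigma$, and letting $\epsilon\searrow0$ gives
\[
|\Sigma|\geq\tan(R/2)\,|\partial\Sigma| .
\]
As in Lemma \ref{Lf}, $\psi=\cos\rho$ satisfies $\psi''+\psi\geq0$ along geodesics. Sturm comparison along the geodesic from $x\in\partial M$ to $y\in\partial\Sigma$ gives $\cot(r/2)\,\partial_\nu r\leq\cot R$. Since $\ddiv_\Sigma(\cot(r/2)\nabla r)\geq-1$ by Hessian comparison, the argument of Lemma \ref{Lpole} gives
\[
(\cot R)\,|\partial\Sigma|+|\Sigma|\geq2\pi .
\]
The two inequalities combine to give the claim.
\end{remark}

\section{Steklov Eigenvalues}
\label{S:steklov}

Identify smooth functions on $\partial\Sigma$ with their harmonic extensions, and let $\Lambda u=\partial_\nu u$ be the Dirichlet-to-Neumann operator. Let $\varphi_j$ be an $L^2(\partial\Sigma)$-orthonormal basis of eigenfunctions, with $\Lambda\varphi_j=\sigma_j\varphi_j$. By the maximum principle, $e^{-t\Lambda}$ and $(\Lambda+\alpha)^{-1}$ preserve the set of smooth nonnegative functions. Lemma \ref{LF} says that $F_{e^t}$ is a supersolution of $\partial_t+\Lambda$, and we use it as a barrier.

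\begin{proof}[Proof of Theorem \ref{Tsteklov}]
Fix $y\in\partial\Sigma$ and $t>0$, and let $F_T$ be defined by the exterior family at $y$.

We first show that every smooth nonnegative harmonic function $u$ satisfies
\begin{equation}
\label{Egreen}
\alpha|\Sph^{k-1}|\,u(y)\leq\int_{\partial\Sigma}r^{2-k}(\Lambda+\alpha)u .
\end{equation}
By \eqref{Ediv} and Lemma \ref{Lf}.(iii), $r^{2-k}$ is superharmonic where $r>0$, and $\partial_\nu r^{2-k}\geq-\alpha r^{2-k}$ on $\partial\Sigma$. Apply Green's identity on $\Sigma\cap\{r>\epsilon\}$ and let $\epsilon\searrow0$. The small hemisphere about $y$ contributes $\frac12(k-2)|\Sph^{k-1}|u(y)$. Any other point of $\partial\Sigma$ with the same image contributes with the same sign and may be discarded. This gives
\[
\alpha|\Sph^{k-1}|\,u(y)\leq\int_{\partial\Sigma}\left(r^{2-k}\partial_\nu u-u\,\partial_\nu r^{2-k}\right),
\]
and \eqref{Egreen} follows.

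Next let $v\in C^\infty(\partial\Sigma)$ be nonnegative, and put $v_s=e^{-(t-s)\Lambda}v$ for $s\in[0,t]$. With $T=e^s$, Lemma \ref{LF} gives for almost every $s>0$
\[
\frac{d}{ds}\int_{\partial\Sigma}F_Tv_s=\int_{\partial\Sigma}\left(v_s\,T\partial_TF_T+F_T\,\Lambda v_s\right)\geq\int_{\partial\Sigma}v_s\left(T\partial_TF_T+\partial_\nu F_T\right)\geq0 .
\]
Using Fatou's lemma as $s\searrow0$, and then $D_T\geq T-1$, we obtain
\begin{equation}
\label{Eheat}
\int_{\partial\Sigma}r^{2-k}e^{-t\Lambda}v\leq\int_{\partial\Sigma}F_{e^t}\,v\leq(1-e^{-t})^{2-k}\int_{\partial\Sigma}v .
\end{equation}

Now take $u=(\Lambda+\alpha)^{-1}e^{-t\Lambda}v$ in \eqref{Egreen} and combine with \eqref{Eheat}. Since $v\geq0$ is arbitrary, the smooth kernel of $(\Lambda+\alpha)^{-1}e^{-t\Lambda}$ satisfies
\[
\sum_{j\geq0}\frac{e^{-t\sigma_j}}{\sigma_j+\alpha}\,\varphi_j(y)\varphi_j(x)\leq\frac{(1-e^{-t})^{2-k}}{\alpha|\Sph^{k-1}|}\qquad\text{for all }x,y\in\partial\Sigma .
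\]
Setting $x=y$ and integrating over $\partial\Sigma$ proves the inequality.

For the flat unit ball, the eigenvalue $l=0,1,2,\dots$ has multiplicity $\frac{l+\alpha}{\alpha}\binom{l+k-3}{l}$, so equality holds by the binomial series. Finally, the bound on the counting function follows by taking $t=1/(1+\sigma)$ and keeping only the terms with $\sigma_j\leq\sigma$.
\end{proof}

\end{document}
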